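# Gradient descent versus grid-tuned ridge regression: a sharp comparison for every spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Richards, Dobriban and Rebeschini compare the best of $k$ gradient descent iterates with the best of $k$ ridge estimators through the ratio $\mathcal S$ of their excess risks. They find the order of $\mathcal S$ for slow power-law spectra of very large rank, and bound it from below for fast decay. We determine $\mathcal S$ up to absolute constants for every spectrum and every rank. This gives the complete phase diagram for power-law and exponential spectra, uniformly in all parameters. We also prove a lower bound for variable step sizes, and settle their conjecture on very fast decay by computing the limiting distribution of $\mathcal S$.

## 1. Setting and previous results

Let $Y=X\beta+\sigma\zeta$, where $X\in\mathbb R^{n\times d}$ is fixed, $\beta$ and $\zeta$ are independent, $\mathbb E\zeta=0$, $\mathbb E\zeta\zeta^\top=I$ and $\mathbb E\beta\beta^\top=I/d$. Let $s_1\ge\dots\ge s_r>0$ be the nonzero eigenvalues of $X^\top X/n$.

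The ridge estimator is $\hat\beta_\mu=(X^\top X/n+\mu I)^{-1}X^\top Y/n$, and its optimal penalty is $\lambda=\sigma^2d/n$. Let $\hat\beta^{(t)}$ be the $t$-th iterate of gradient descent (GD) on $b\mapsto\|Xb-Y\|_2^2/(2n)$, started at $0$ with step $\eta$. For a finite grid $\Gamma\subset(0,\infty)$, define
$$
\mathcal E(\hat\beta)=\mathbb E\|\hat\beta-\beta\|_2^2-\mathbb E\|\hat\beta_\lambda-\beta\|_2^2,
\qquad
\mathcal S=\frac{\min_{1\le t\le k}\mathcal E(\hat\beta^{(t)})}{\min_{\mu\in\Gamma}\mathcal E(\hat\beta_\mu)}.
$$
We assume throughout that
$$
\eta\max(s_1,\lambda)\le\tfrac12,\qquad k\eta\lambda\ge1,\qquad 0<\Delta:=\operatorname{dist}(\lambda,\Gamma)\le\lambda/2. \tag{H}
$$

The *standard setting* is the following special case, which contains the setting of [1, Theorem 1]:

- $s_1\le1$, $\lambda_{\min}\le1/2$, $k\ge2/\lambda_{\min}$ and $\eta=1/(k\lambda_{\min})$;
- $\Gamma$ is the uniform $k$-point grid on $[\lambda_{\min},1]$, with mesh $\delta$;
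- $\lambda\in[\lambda_{\min},1]\setminus\Gamma$.

Here $1/(2k)\le\delta\le1/k$, and we put $\varepsilon=\Delta/\delta$.

Constants in $\lesssim,\gtrsim,\asymp$ are absolute unless stated otherwise. For real $t$, $\|t\|$ is the distance from $t$ to $\mathbb Z$.

**Previous results.** To my knowledge, the best bounds on $\mathcal S$ are those of Richards, Dobriban and Rebeschini [1, Theorems 1–5]. Their main theorem assumes $\lambda\ge2\lambda_{\min}$ and $k\gtrsim\log(1+1/\lambda)/(\lambda\lambda_{\min})$. It has two parts.

- If $s_i=i^{-\alpha}$ with $0<\alpha<1$, and $r$ is large enough in terms of all other parameters, then $\mathcal S$ has order $\varepsilon^{-2}\lambda^4/\lambda_{\min}^2$. The lower bound they prove is smaller than their upper bound by a factor of order $\|1/(\eta\lambda)\|^2$.
- If $s_i=i^{-\alpha}$ with $\alpha>1$, or $s_i=e^{-\rho(i-1)}$, and if $s_r\le\lambda$ with $\lambda$ small, then $\mathcal S\ge c\,\varepsilon^{-2}(k\lambda)^2$. The constant $c$ depends on $\alpha$ or $\rho$.

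They leave smaller $k$ open in the second case, and have no theorem for $\alpha=1$. They conjecture that very fast decay, $\alpha\gtrsim\log k$, favours GD. Their upper and lower bounds for general spectra do not match.

Ali, Kolter and Tibshirani [2] bound the risk of gradient flow by $1.69$ times that of ridge. Wu et al. [3] show that GD dominates ridge up to constants under random design, and Kim et al. [4] give instance-wise matching risk bounds for GD. These results control the whole risk up to a constant factor. They do not determine the difference $\mathcal E$, which can be arbitrarily smaller than the risk.

## 2. New results

Put $x_i=s_i/\lambda$ and $h=\eta\lambda$. Define probability weights $\pi_i$ by
$$
p_i=\frac{x_i}{(1+x_i)^3},\qquad P=\sum_ip_i,\qquad \pi_i=p_i/P.
$$
Let $u=x_{j_0}$ be a weighted median, so that $\sum_{i\le j_0}\pi_i\ge\frac12$ and $\sum_{i\ge j_0}\pi_i\ge\frac12$. As in [1], let
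$$
\tau(x)=\frac{\log(1+x)}{-\log(1-hx)},\qquad \tau(0)=1/h.
$$
This is the real time at which GD agrees with optimal ridge at the eigenvalue $\lambda x$. For real $t\ge0$, set
$$
a_t(x)=\frac{1+x}{x}\big((1+x)(1-hx)^t-1\big),\qquad \Phi(t)=\sum_i\pi_i\,a_t(x_i)^2 .
$$

### 2.1 Every spectrum

**Theorem 1.** For every spectrum satisfying (H),
$$
\mathcal S\asymp(\lambda/\Delta)^2\,(G+R),
$$
where
$$
G=\min\{1,\Phi(\tau(u))\},\qquad R=\sum_i\pi_i\,h^2(1+x_i)^2\|\tau(x_i)\|^2 .
$$
Moreover, one of two explicit iterations, $\lceil1/h\rceil$ or the integer nearest $\tau(u)$, has excess risk within an absolute constant factor of the best iterate.

The formula involves no optimization over time. The term $G$ is the cost of using a single stopping time for all eigenvalues, and $R$ is the cost of stopping at an integer. Estimates of the optimal stopping time from a representative eigenvalue were proposed in [5] and generalized in [6]. Theorem 1 gives a choice with a guarantee for every spectrum.

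The term $G$ is closely tied to a truncated variance of the spectrum that does not involve $\eta$. Define
$$
g(x)=\log^2(e+x),\qquad \kappa(x,z)=\min\{1,|g(x)-g(z)|\},\qquad D=\sum_{i,j}\pi_i\pi_j\,\kappa(x_i,x_j)^2 .
$$

**Theorem 2.**

(a) Always $G\gtrsim D$. More generally, every iterate of GD with arbitrary steps $\eta_1,\eta_2,\ldots\in[0,1/s_1]$ has excess risk $\gtrsim(\lambda/\Delta)^2D\min_{\mu\in\Gamma}\mathcal E(\hat\beta_\mu)$. The steps may depend on $X$ and $\lambda$.

(b) If $s_{i+1}/s_i$ is nondecreasing, then $G\asymp D$, and hence $\mathcal S\asymp(\lambda/\Delta)^2(D+R)$.

### 2.2 The phase diagram

Part (b) covers all power-law and exponential spectra, so it remains to evaluate $D$ for them. Assume $\lambda\le1$, and let $m$ be the last index with $x_m\ge1$. With the conventions $x_0=\infty$ and $x_i=0$ for $i>r$, put
$$
L=\frac{x_{m-1}^{-2}x_m^{-2}+x_m^{-2}x_{m+1}+x_{m+1}^3x_{m+2}}{(x_m^{-2}+x_{m+1})^2}.
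$$
For power laws, also put $\nu=\max(1,r\lambda^{1/\alpha})$ and $I_\gamma=1+\int_1^\nu w^{-\gamma}\,dw$.

**Theorem 3.** For all $r\ge2$ and $\lambda\le1$, the following hold with absolute constants.

| Spectrum | Range | Order of $D$ |
|---|---|---|
| $i^{-\alpha}$ | $0<\alpha\le1/4$ | $\min\{1,\alpha\log(1+x_r)\}^2$ |
| $i^{-\alpha}$ | $1/4\le\alpha\le2$ | $I_{3\alpha}/I_\alpha$ |
| $i^{-\alpha}$ | $\alpha\ge2$ | $L$ |
| $e^{-\rho(i-1)}$ | $0<\rho\le1$ | $\kappa(x_1,x_r)^2$ |
| $e^{-\rho(i-1)}$ | $\rho\ge1$ | $L$ |

For fixed $\alpha$ the answer simplifies, and it holds for approximate power laws too.

**Corollary 4.** Suppose $\lambda\le1$ and $c_1i^{-\alpha}\le s_i\le c_2i^{-\alpha}$. Let $b\ge2$ be the least integer with $c_1b^\alpha>c_2$, and suppose $r\ge b$. With constants depending only on $\alpha,c_1,c_2$,
$$
\mathcal S\asymp\frac{\lambda^2}{\Delta^2}\Big(\frac{I_{3\alpha}}{I_\alpha}+h^2\|1/h\|^2\Big),\qquad
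\frac{I_{3\alpha}}{I_\alpha}\asymp
\begin{cases}
\nu^{-2\alpha},&\alpha<1/3,\\
\nu^{-2/3}\log(e\nu),&\alpha=1/3,\\
\nu^{\alpha-1},&1/3<\alpha<1,\\
1/\log(e\nu),&\alpha=1,\\
1,&\alpha>1.
\end{cases}
$$

For $s_i=i^{-\alpha}$ in the standard setting, this says that for every $r\ge2$,
$$
\mathcal S\asymp\frac1{\varepsilon^2}\left[(k\lambda)^2\,\frac{I_{3\alpha}}{I_\alpha}+\frac{\lambda^4}{\lambda_{\min}^2}\Big\|\frac1{\eta\lambda}\Big\|^2\right].
$$
For $\alpha>1$, this is a two-sided bound without the restrictions of [1] on $k$, $\lambda$ and $s_r$. For $1/3<\alpha<1$, it improves the finite-rank term $k^2\nu^{\alpha-1}$ of [1, Theorem 2] by the factor $\lambda^2$ and shows that the result is sharp.

It also locates the rank at which GD starts to win. If $\varepsilon\asymp1$, $k\lambda\gg1$ and $\lambda^2\ll\lambda_{\min}$, the transition is at:

- $r\asymp k^{1/\alpha}$ for $\alpha<1/3$;
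- $r\asymp\lambda^{-1/\alpha}(k\lambda)^{2/(1-\alpha)}$ for $1/3<\alpha<1$;
- $\log(r\lambda)\asymp(k\lambda)^2$ for $\alpha=1$.

At infinite rank the dividing line is summability, and in the non-summable case we obtain the exact limit.

**Proposition 5.** Fix $\lambda,\eta,k,\Gamma$ and a positive nonincreasing sequence $s_i\to0$, truncated at rank $r$. If $\sum_is_i=\infty$, then
$$
\lim_{r\to\infty}\mathcal S=\frac{\operatorname{dist}(1/\lambda,\eta\mathbb Z)^2}{\min_{\mu\in\Gamma}(1/\lambda-1/\mu)^2}.
$$
If $\sum_is_i<\infty$, then $\liminf_r\mathcal S\ge c(\lambda/\Delta)^2$, where $c>0$ depends only on $(s_i)$ and $\lambda$.

### 2.3 Very fast decay

**Theorem 6.** In the standard setting, let $s_i=i^{-\alpha}$, $r\ge3$ and $\lambda\le1/3$. Put $\alpha_1=3\log_2(1/\lambda)$ and $\theta=\frac52\log_{12}6\approx1.803$.

(a) For all $\alpha\ge\alpha_1$,
$$
\mathcal S\asymp\varepsilon^{-2}\Big(\frac{k^22^{-\alpha}}{\lambda}+\frac{\lambda^2}{\lambda_{\min}^2}\|\tau(1/\lambda)\|^2\Big).
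$$

(b) We have $\min_{2\le\alpha\le\alpha_1}\mathcal S\asymp\varepsilon^{-2}(k\lambda^\theta)^2$. This order is attained at $\alpha=5\log_{12}(1/\lambda)$.

Thus, for $\varepsilon\asymp1$, GD wins by an unbounded factor somewhere in $2\le\alpha\le\alpha_1$ exactly when $k\ll\lambda^{-\theta}$. This range of $k$ is excluded from [1, Theorem 1].

For very large $\alpha$, part (a) shows that the winner depends on two fractional parts. We therefore ask how often each method wins as the noise level varies.

**Theorem 7.** In the standard setting with $s_i=i^{-\alpha}$, let $k\to\infty$. Let $\lambda_{\min}$, $\alpha$ and $r\ge2$ depend on $k$ so that
$$
\lambda_{\min}\to\lambda_0\ge0,\qquad k\lambda_{\min}\to\infty,\qquad k^22^{-\alpha}/\lambda_{\min}\to c<\infty .
$$
Let $\lambda=\xi\lambda_{\min}$, where $\xi$ has a fixed density on $[1,b]$ and $b\lambda_{\min}\le1$. Then
$$
\mathcal S\ \xrightarrow{\ d\ }\ \frac{A^2U^2+cB}{V^2}.
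$$
Here $U,V$ are uniform on $[0,\frac12]$, the variables $U,V,\xi$ are independent, and, with $l=\xi\lambda_0$,
$$
A=\frac{\xi(1+l)}{1-\lambda_0},\qquad B=\frac{(1+l)^3\big(1-l\log(1+1/l)\big)^2}{\xi(1-\lambda_0)^2}.
$$
At $l=0$ we read $l\log(1+1/l)$ as $0$. Consequently,
$$
\lim\Pr(\mathcal S<1)\le\mathbb E\frac1{2A}<\frac12,
$$
and the first inequality is an equality when $c=0$.

If $\alpha\ge3\log_2k$, then $c=0$. In the conjectured regime, therefore, the growth of $\mathcal S$ with $k$ disappears, but ridge still wins for most noise levels. Under the assumption $\lambda\ge2\lambda_{\min}$ of [1], ridge wins with limiting probability greater than $3/4$. Read as saying that GD is typically the better method, the conjecture is false.

## 3. Basic estimates

### Risk formulas

An estimator $\phi(X^\top X/n)X^\top Y/n$ has residual $M(x)=1-s\phi(s)$ at $s=\lambda x$. Its risk in that eigendirection is $d^{-1}\big(M^2+(1-M)^2/x\big)$. Subtracting the minimum value $d^{-1}(1+x)^{-1}$ gives the decomposition of [1] in the form
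$$
\mathcal E=\frac Pd\sum_i\pi_i\,a_M(x_i)^2,\qquad a_M(x)=\frac{1+x}{x}\big((1+x)M(x)-1\big). \tag{1}
$$
In particular, $\mathcal E(\hat\beta^{(t)})=(P/d)\Phi(t)$.

For ridge, $a_M(x)=(\mu-\lambda)(1+x)/(\mu+\lambda x)$. Its absolute value lies between $|\mu-\lambda|/\lambda$ and $|\mu-\lambda|/\mu$. Hence
$$
\frac Pd\Big(\frac{\Delta}{\lambda+\Delta}\Big)^2\le\min_{\mu\in\Gamma}\mathcal E(\hat\beta_\mu)\le\frac Pd\Big(\frac{\Delta}{\lambda-\Delta}\Big)^2. \tag{2}
$$

### Scalar inequalities

Write $\ell(x)=-\log(1-hx)$ and $q(x)=\log(1+x)/x$, with $q(0)=1$. By (H), $h\le1/2$ and all $x_i$ lie in $J=[0,1/(2h)]$. On $J$,
$$
hx\le\ell(x)\le2hx,\qquad h(1+x)\le1 .
$$

**Lemma 8.** The function $\tau$ is decreasing on $J$, with values in $[1,1/h]$. For $0\le x\le z$:

(i) if $g(z)-g(x)\le1$, then $1+z\le5(1+x)$;

(ii) $(1+x)(q(x)-q(z))\gtrsim\kappa(x,z)$;

(iii) if $z\in J$, then $h(1+x)(\tau(x)-\tau(z))\lesssim g(z)-g(x)$.

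*Proof.* We have $g(z)-g(x)\ge2\log\frac{e+z}{e+x}$. In (i), this gives $1+z\le\sqrt e\,(e+x)\le5(1+x)$.

The functions
$$
-q'(x)=\frac{\log(1+x)-x/(1+x)}{x^2}\qquad\text{and}\qquad\frac{g'(x)}{1+x}
$$
are positive and continuous on $[0,\infty)$, and their ratio tends to $1/2$ at infinity. Thus $-q'\asymp g'/(1+x)$. In the same way, $q\asymp g'$. To get (ii), integrate $-q'$ from $x$ to the point $z'\le z$ with $g(z')-g(x)=\kappa(x,z)$, and use (i).

Next, $h\tau(x)=q(x)\omega(hx)$, where $\omega(y)=\int_0^1(1-y)^w\,dw$. On $[0,1/2]$ we have $0<\omega\le1$ and $0\le-\omega'\le1$. Hence
$$
0<-h\tau'\le-q'+hq\lesssim g'/(1+x).
$$
This proves monotonicity and (iii). Finally, for $x>0$ the inequality $\tau(x)\ge1$ is equivalent to $h(1+x)\le1$. ∎

For $C\ge1$ and real $y$,
$$
|C(e^y-1)|\ge\tfrac12\min\{1,C|y|\}. \tag{3}
$$
Since $a_t(x)=\frac{1+x}x\big(e^{\ell(x)(\tau(x)-t)}-1\big)$, it follows that
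$$
|a_t(x)|\ge\tfrac12\min\{1,\,h(1+x)|t-\tau(x)|\}. \tag{4}
$$
With $w=\ell(x)(t-t')$, we also have $a_{t'}=e^wa_t+\frac{1+x}x(e^w-1)$. Thus, whenever $h(1+x)|t-t'|\lesssim1$,
$$
|a_{t'}(x)|\lesssim|a_t(x)|+h(1+x)|t-t'|. \tag{5}
$$

**Lemma 9.**

(a) If $M>0$ and $-\log M(x)/x$ is nondecreasing, then $|a_M(x)|+|a_M(z)|\gtrsim\kappa(x,z)$. In particular, $|a_{\tau(v)}(x)|\gtrsim\kappa(x,v)$ for positive $x,v\in J$.

(b) For $x,v\in J$ with $x>0$, we have $|a_{\tau(v)}(x)|\lesssim\kappa(x,v)$, except possibly when both $1<x<v$ and $\kappa(x,v)=1$.

*Proof.* (a) Let $y(x)=\log((1+x)M(x))$ and $x\le z$. Then $y(x)/x-y(z)/z\ge q(x)-q(z)$. Lemma 8(ii) gives
$$
\frac{1+x}x|y(x)|+\frac{1+z}z|y(z)|\gtrsim\kappa(x,z).
$$
Now apply (3). For the special case, $\ell(x)/x$ is increasing and $a_{\tau(v)}(v)=0$.

(b) If $\kappa(x,v)<1$, Lemma 8(i) and (iii) give $h(1+x)|\tau(x)-\tau(v)|\lesssim\kappa(x,v)$. Apply (5) with $t=\tau(x)$.

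If $\kappa(x,v)=1$, we need only a constant bound. For $x\ge v$, the exponent $\ell(x)(\tau(x)-\tau(v))$ lies in $[-2x,0]$, so $|a_{\tau(v)}(x)|\le\frac{1+x}x\min(1,2x)\le3$. For $x<v$ and $x\le1$, we have $0\le a_{\tau(v)}(x)\le1+x\le2$. ∎

### The weighted median

The function $\kappa$ is a metric, and $g$ is increasing. For every $z$, at least half the $\pi$-mass lies at $u$ or on the opposite side of $u$ from $z$. Therefore
$$
\sum_j\pi_j\kappa(x_j,z)^2\ge\tfrac12\kappa(u,z)^2. \tag{6}
$$
Averaging (6) over $z=x_i$ gives the first inequality below, and the triangle inequality gives the second:
$$
\tfrac12\sum_i\pi_i\kappa(x_i,u)^2\le D\le4\sum_i\pi_i\kappa(x_i,z)^2\qquad(z\ge0). \tag{7}
$$

## 4. Proofs of Theorems 1 and 2

**Proof of Theorem 1.** Let $F=\min_{t\ge0}\Phi(t)$, with the minimum over real times. Each $a_t(x_i)^2$ decreases until $t=\tau(x_i)$ and increases afterwards. So $F=\Phi(\tau(v))$ for some $v\in[x_r,x_1]$.

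*Step 1: $F\asymp G$.* Lemma 9(b), applied at $\tau(0)=1/h$, gives
$$
F\le\Phi(1/h)\lesssim Q:=\sum_i\pi_i\min(1,x_i)^2\le1. \tag{8}
$$
Since also $F\le\Phi(\tau(u))$, we have $F\lesssim G$.

Conversely, Lemma 9(a) and (6) give $F\gtrsim\kappa(u,v)^2$. If $\kappa(u,v)=1$, then $F\gtrsim1\ge G$. Suppose $\kappa(u,v)<1$, and split the indices into two groups.

- If $1+x_i\le5(1+\max(u,v))$, Lemma 8(i) and (iii) give $h(1+x_i)|\tau(u)-\tau(v)|\lesssim\kappa(u,v)$. By (5),
$$
|a_{\tau(u)}(x_i)|\lesssim|a_{\tau(v)}(x_i)|+\kappa(u,v).
$$
- Otherwise $x_i>u$, and $\kappa(x_i,v)=1$ by Lemma 8(i). Lemma 9 then gives
$$
|a_{\tau(u)}(x_i)|\lesssim1\lesssim|a_{\tau(v)}(x_i)|.
$$

Squaring and summing gives $\Phi(\tau(u))\lesssim F+\kappa(u,v)^2\lesssim F$.

*Step 2: integer times.* For integer $t$ we have $|t-\tau(x_i)|\ge\|\tau(x_i)\|$. Since $h(1+x_i)\le1$, inequality (4) gives $\Phi(t)\ge R/4$. With Step 1, this yields $\Phi(t)\gtrsim G+R$.

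For the upper bound, let $t'$ be an integer nearest $t=\tau(u)$. Then $|t-t'|\le1/2$ and $|t-t'|\le|t-\tau(x_i)|+\|\tau(x_i)\|$. Hence
$$
h(1+x_i)|t-t'|\le\min\{1,h(1+x_i)|t-\tau(x_i)|\}+h(1+x_i)\|\tau(x_i)\|.
$$
By (4) and (5), $\Phi(t')\lesssim\Phi(\tau(u))+R$. By (5) and (8), $\Phi(\lceil1/h\rceil)\lesssim1$.

Both $t'$ and $\lceil1/h\rceil$ belong to $\{1,\dots,k\}$, because $1\le\tau\le1/h\le k$. The better of the two satisfies $\Phi\lesssim G+R$. Combining with (1) and (2) proves the theorem. ∎

**Proof of Theorem 2.** (a) For steps below $1/s_1$, the residual $M(x)=\prod_j(1-\eta_j\lambda x)$ satisfies the hypothesis of Lemma 9(a) on $(0,x_1]$. So does $(1-hx)^{\tau(u)}$. For any such $M$,
$$
2\sum_i\pi_ia_M(x_i)^2=\sum_{i,j}\pi_i\pi_j\big(a_M(x_i)^2+a_M(x_j)^2\big)\gtrsim D.
$$
Steps equal to $1/s_1$ follow by continuity. Now use (1), (2) and $D\le1$.

(b) If no index $j$ has $1<x_j<u$ and $\kappa(x_j,u)=1$, then Lemma 9(b) and (7) give $G\lesssim D$.

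Otherwise fix such a $j$, and note that $j>j_0$. It suffices to find $\pi$-mass at least $1/4$ at $\kappa$-distance at least $1/2$ from $u$, since (7) then gives $D\gtrsim1\ge G$. Let
$$
W=\{i\le j_0:\kappa(x_i,u)<1/2\}.
$$
If $\pi(W)\le1/4$, the remaining indices $i\le j_0$ supply this mass.

If $\pi(W)>1/4$, shift each $i\in W$ to $i'=i+j-j_0\le j$. Then $1<x_j\le x_{i'}\le x_i$. Since $x/(1+x)^3$ decreases for $x\ge1/2$, we have $\pi_{i'}\ge\pi_i$.

The hypothesis on the spectrum gives $x_{i'}/x_j\le x_i/u$. The function $w\mapsto g(e^w)$ is increasing and convex, being the square of a positive increasing convex function. As $x_j<u$, it follows that
$$
g(x_{i'})-g(x_j)\le g(x_i)-g(u)<1/2 .
$$
Hence $\kappa(x_{i'},u)\ge1/2$, and the shifted indices supply the required mass. ∎

## 5. Proofs for the phase diagram

We use $p_i\asymp\min(x_i,x_i^{-2})$ and $xg'(x)\asymp\log(1+x)$. The latter gives, for $0<x\le z$,
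$$
\min\{1,\log\tfrac zx\cdot\log(1+x)\}\lesssim\kappa(x,z)\lesssim\min\{1,\log\tfrac zx\cdot\log(1+z)\}. \tag{9}
$$
We also have
$$
\kappa(x,z)\lesssim\min(1,z),\quad\text{and}\quad\kappa(x,z)\gtrsim_C\min(1,z)\ \text{ if }z/x\ge C>1. \tag{10}
$$
These follow by comparing $\kappa(x,z)$ with $\kappa(0,z)$ and $\kappa(z/C,z)$ respectively.

Finally, let $i\mapsto i'$ be injective on a set $T$ of indices. The triangle inequality through $u$ and (7) give
$$
D\gtrsim\sum_{i\in T}\min(\pi_i,\pi_{i'})\,\kappa(x_i,x_{i'})^2. \tag{11}
$$

**Proof of Corollary 4.** Constants here may depend on $\alpha,c_1,c_2$. For $i\le r/b$, the ratio $x_i/x_{bi}$ is bounded above and is at least $c_1b^\alpha/c_2>1$. By (10) and (11),
$$
D\gtrsim\sum_{i\le r/b}\pi_i\min(1,x_i)^2\gtrsim Q.
$$
For the last step, map each $j\le r$ to $i=\max(1,\lfloor j/b\rfloor)$. Then $x_j\asymp x_i$, and each $i$ has at most $2b$ preimages. Since $D\lesssim G\asymp F\lesssim Q$, we obtain $D\asymp G\asymp Q$.

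Put $N=\lambda^{-1/\alpha}\ge1$, so that $x_i\asymp(N/i)^\alpha$. Then
$$
Q\asymp\frac{\sum_i\min(x_i^3,x_i^{-2})}{\sum_i\min(x_i,x_i^{-2})}.
$$
If $r\le N$, this has order $1$. Otherwise the indices $i\le N$ contribute order $N$ to both sums, and $\sum_{N<i\le r}(N/i)^\gamma$ is within $1$ of $N\int_1^\nu w^{-\gamma}dw$. In both cases $Q\asymp I_{3\alpha}/I_\alpha$. Evaluating the integrals gives the five stated orders.

It remains to simplify $R$. For $x\in J$,
$$
\big|h(1+x)\|\tau(x)\|-h\|1/h\|\big|\lesssim\min(1,x).
$$
Indeed, both terms on the left are at most $1/2$. For $x\le1$, their difference is at most $hx+h(\tau(0)-\tau(x))\lesssim x$, by Lemma 8(iii). Minkowski's inequality gives $\big|\sqrt R-h\|1/h\|\big|\lesssim\sqrt Q$. Hence $Q+R\asymp Q+h^2\|1/h\|^2$, and Theorem 1 finishes the proof. ∎

**Proof of Theorem 3.**

*Case $1/4\le\alpha\le2$.* The preceding proof applies with $b=2$, and its constants are uniform on this range.

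*Case $\alpha\le1/4$.* Here $x_i=(r/i)^\alpha x_r$, so
$$
p_i\le(r/i)^\alpha p_r,\qquad\log(1+x_i)\le(r/i)^\alpha\log(1+x_r).
$$
Also $p_i\asymp p_r$ for $i\ge r/4$. Thus $P\asymp rp_r$. By (7) with $z=x_r$, and (9),
$$
D\lesssim\alpha^2\log^2(1+x_r)\,\frac1r\sum_{i\le r}(r/i)^{3/4}\log^2(r/i)\lesssim\alpha^2\log^2(1+x_r).
$$
Also $D\le1$. Conversely, the blocks $r/4\le i\le r/2$ and $3r/4\le j\le r$ each have mass $\gtrsim1$. By (9), every pair from these blocks has $\kappa(x_i,x_j)\gtrsim\min\{1,\alpha\log(1+x_r)\}$.

*Case $\rho\ge1$, or $\alpha\ge2$ with $m\le4\alpha$.* The ratios $x_i/x_{i+1}$ with $i\le\min(m+1,r-1)$ are at least $11/9$. Moreover,
$$
\sum_{i\le j}x_i^{-2}\lesssim x_j^{-2}\quad(j\le m),\qquad\sum_{i\ge j}x_i\lesssim x_j\quad(j\le m+2).
$$
For power laws, the second bound follows from $\sum_{i\ge j}(j/i)^\alpha\le1+j/(\alpha-1)$. The other cases are geometric sums. Hence $P\asymp x_m^{-2}+x_{m+1}$.

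Split $P^2D=2\sum_{i<j}p_ip_j\kappa(x_i,x_j)^2$ into the ranges $j\le m$, $i\le m<j$ and $m<i$. By (10), these sums are at most constant multiples of
$$
x_{m-1}^{-2}x_m^{-2},\qquad x_m^{-2}x_{m+1},\qquad x_{m+1}^3x_{m+2},
$$
respectively. The pairs $(m-1,m)$, $(m,m+1)$ and $(m+1,m+2)$ give matching lower bounds, again by (10). When one of these pairs does not exist, the corresponding term is zero. So $D\asymp L$.

*Case $\alpha\ge2$ with $m>4\alpha$.* Now $x_{m-1}\asymp x_m$, and either $m=r$ or $x_m<2$. Thus $x_{m+1}\lesssim x_m^{-2}$ and $L\asymp1$. Integral comparison gives $P\lesssim(m/\alpha)x_m^{-2}$.

Put $b=\lfloor m/(4\alpha)\rfloor\ge1$. On the block $m-2b<i\le m$ we have $x_m\le x_i\le2x_m$, so $\pi_i\gtrsim1/b$. On its first half, $x_i/x_{i+b}\ge1+\alpha b/m\ge9/8$. Applying (10) and (11) with $i'=i+b$ gives $D\asymp1$.

*Case $\rho\le1$.* The bound $D\le\kappa(x_1,x_r)^2$ is immediate. For the converse, put $b=\min(\lfloor r/2\rfloor,\lfloor1/\rho\rfloor)$. Either $m=r$ or $x_m<e$, so $p_i\lesssim p_me^{-\rho|i-m|}$ and $P\lesssim bp_m$.

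Choose $2b$ consecutive indices containing $m$. On this block $x_i\asymp x_m$ and $\pi_i\gtrsim1/b$. By (9) and (11),
$$
D\gtrsim\min\{1,b\rho\log(1+x_m)\}^2.
$$
If $r\rho\ge1$, the right side is $\gtrsim1$. Otherwise $b\asymp r$ and $x_1\asymp x_m$, and (9) shows that it is $\gtrsim\kappa(x_1,x_r)^2$. ∎

**Proof of Proposition 5.** If $\sum s_i=\infty$, then $P\to\infty$, so $\sum_i\pi_i\delta_{x_i}$ converges weakly to the point mass at $0$.

For each of the finitely many estimators, $a_M$ extends continuously to $[0,x_1]$. Its value at $0$ is $1-\lambda\eta t$ for GD and $1-\lambda/\mu$ for ridge. An integer nearest $1/(\eta\lambda)$ lies in $\{1,\dots,k\}$, so (1) gives the limit.

If $\sum s_i<\infty$, then $P$ stays bounded. Any two distinct eigenvalues then bound $D$ away from zero, and Theorem 2(a) applies. ∎

## 6. Proofs for very fast decay

**Proof of Theorem 6.** By Theorems 2 and 3, $\mathcal S\asymp(k\lambda/\varepsilon)^2(L+R)$ for $\alpha\ge2$. If $\alpha>\log_2(1/\lambda)$, then $m=1$ and
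$$
L=\frac{\lambda^2x_2+x_2^3x_3}{(\lambda^2+x_2)^2},\qquad P\asymp\lambda^2+x_2 .
$$

(a) Here $x_2\le\lambda^2$, so $L\asymp x_2/\lambda^2$, $\pi_1\asymp1$ and $\sum_{i\ge2}\pi_i\lesssim L$. The first term of $R$ has order $\eta^2\|\tau(1/\lambda)\|^2$, and the remaining terms sum to $O(L)$. This proves (a).

(b) For $\log_2(1/\lambda)<\alpha\le\alpha_1$, we have $\lambda^2\le x_2<1$, and so
$$
L\asymp\lambda^2/x_2+x_2x_3=\lambda^32^\alpha+\lambda^{-2}6^{-\alpha}.
$$
The first term increases in $\alpha$ and the second decreases. Both equal $\lambda^{2\theta-2}$ at $\alpha=5\log_{12}(1/\lambda)$, which lies in this range and exceeds $2$. At that point $R\le\pi_1+h^2\lesssim\lambda^2/x_2\lesssim L$.

It remains to show $L\gtrsim\lambda^{2\theta-2}$ for $2\le\alpha\le\log_2(1/\lambda)$, where $m\ge2$.

- If $x_{m+1}>x_m^{-2}$, then $4L\ge1/(x_m^2x_{m+1})\ge(x_{m+1}/x_m)^2\ge(2/3)^{2\alpha}$.
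- Otherwise $4L\ge(x_m/x_{m-1})^2+x_m^2x_{m+1}$. For $m\ge3$, the first term is at least $(2/3)^{2\alpha}$. For $m=2$, the second is at least $x_3/x_2=(2/3)^\alpha$.

Finally, $(2/3)^{2\alpha}\ge\lambda^{2\log_2(3/2)}\ge\lambda^{2\theta-2}$, because $2\log_2(3/2)<1.2<2\theta-2$. ∎

**Proof of Theorem 7.** First fix $\xi$, outside the null set on which $\lambda\in\Gamma$ for some $k$. Write $\tau_1=\tau(1/\lambda)$.

The hypotheses give $\eta\to0$ and $\alpha\to\infty$. Thus $\sum_{i\ge2}x_i\sim x_2$, and
$$
p_1=\frac{\lambda^2}{(1+\lambda)^3},\qquad k^2\sum_{i\ge2}p_i\to\frac c\xi .
$$
Since $k\lambda\to\infty$, we have $P\sim p_1$ and $\Delta/\lambda\to0$. By (2),
$$
dk^2\min_{\mu\in\Gamma}\mathcal E(\hat\beta_\mu)=(1+o(1))\,\varepsilon^2\,\frac{(1-\lambda_0)^2}{(1+l)^3}. \tag{12}
$$

Consider integers $t\in\{1,\dots,k\}$ with $|t-\tau_1|$ bounded. Then $ht\to l\log(1+1/l)$. Since $x_2\to0$, we have $a_t(x_i)=1-ht+o(1)$ uniformly in $i\ge2$. Using $\ell(x_1)\sim\eta$ and $k\eta\lambda=\xi$ for the first eigenvalue, we get
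$$
dk^2\mathcal E(\hat\beta^{(t)})=\frac{\xi^2(t-\tau_1)^2}{1+l}+\frac c\xi\big(1-l\log(1+1/l)\big)^2+o(1). \tag{13}
$$
In particular, the minimum of the left side over $t$ stays bounded. For every $t$, inequality (4) gives
$$
dk^2\mathcal E(\hat\beta^{(t)})\gtrsim\min\{(k\lambda)^2,(t-\tau_1)^2\}.
$$
So the optimal $t$ has $|t-\tau_1|$ bounded, and (13) applies to it. Dividing by (12) yields
$$
\varepsilon^2\mathcal S=A^2\|\tau_1\|^2+cB+o(1). \tag{14}
$$

Now let $\xi$ vary. We have $\tau_1=\varphi_1(\xi)$ and $\varepsilon=\|\varphi_2(\xi)\|$, where
$$
\varphi_1(\xi)=K\log\Big(1+\frac1{\xi\lambda_{\min}}\Big),\qquad K=\frac{-1}{\log(1-\eta)},\qquad\varphi_2(\xi)=\frac{(\xi-1)\lambda_{\min}}\delta .
$$
The function $\varphi_2$ is linear with slope tending to infinity, and
$$
\varphi_1''(\xi)=\frac K{\xi^2}\Big(1-\frac{\lambda^2}{(1+\lambda)^2}\Big)\ge\frac{3K}{4b^2}\to\infty .
$$

Van der Corput's lemma [7, Chapter VIII, §1] states that if $\varphi$ is real and smooth with $|\varphi''|\ge\Lambda$ on an interval, then $|\int e^{i\varphi}|\lesssim\Lambda^{-1/2}$ over that interval. Hence, for integers $(j_1,j_2)\ne(0,0)$, the integral of $e^{2\pi i(j_1\varphi_1+j_2\varphi_2)}$ over any subinterval of $[1,b]$ tends to zero. When $j_1=0$, this follows by direct integration instead.

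Approximation by step functions extends this to integrals against any $L^1$ function. By Weyl's criterion, $(\xi,\|\tau_1\|,\varepsilon)$ converges in law to $(\xi,U,V)$. Since $V>0$ almost surely, (14) gives the limit law.

The limit has no atom at $1$, and
$$
\Pr(A^2U^2+cB<V^2\mid\xi)\le\Pr(AU<V\mid\xi)=\frac1{2A},
$$
with equality if $c=0$. Since $A>1$ almost surely, the proof is complete. ∎

## 7. The optimal class for an arbitrary design

The second principal result of [1], their Theorem 6, finds the best class of $k$ estimators for orthogonal designs. We close by removing that restriction. The argument is the classical equal-error principle of piecewise linear approximation, a version of which is also used in [1].

Following [1], take $\sigma=1$ and $\mathbb E\beta\beta^\top=\psi I/d$, with $\psi$ unknown in $[\psi_-,\psi_+]$ and $0\le\psi_-<\psi_+$. Let $M_k$ be the infimum, over classes of $k$ estimators of the form $\phi(X^\top X/n)X^\top Y/n$, of the supremum over $\psi$ of the best excess risk in the class. The risk of optimal ridge is the strictly concave function
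$$
f(\psi)=\frac{d-r}{d}\psi+\sum_{i=1}^r\frac{\psi}{d+n\psi s_i}.
$$
Let $\operatorname{gap}(a,b)$ be the largest vertical distance between $f$ and its chord over $[a,b]$.

**Proposition 10.** For every $X\neq0$, there is a partition $\psi_-=b_0<\dots<b_k=\psi_+$ whose $k$ gaps are equal. Their common value is $M_k$. It is attained by ridge regression with penalties $d/(n\psi_j)$, where $f'(\psi_j)$ is the slope of the $j$-th chord. Moreover,
$$
\lim_{k\to\infty}k^2M_k=\frac18\Big(\int_{\psi_-}^{\psi_+}\sqrt{-f''(\psi)}\,d\psi\Big)^2 .
$$

*Proof.* The gap is continuous and strictly increasing under inclusion of intervals. Given $v\ge0$, define $b_1,\dots,b_{k-1}$ successively by $\operatorname{gap}(b_{j-1},b_j)=v$, taking $b_j=\psi_+$ if there is no solution in the interval. These points are continuous in $v$. The function $\operatorname{gap}(b_{k-1},\psi_+)-v$ is positive at $0$ and negative for large $v$. At a zero $v>0$ it gives the required partition.

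The risk of each fixed estimator is an affine function of $\psi$ lying above $f$. For ridge with penalty $d/(n\psi_j)$, it is the tangent at $\psi_j$, which is the $j$-th chord raised by $v$. Hence $M_k\le v$.

Suppose some class had worst-case excess risk below $v$. One of its $k$ risk lines would be less than $f+v$ at two of the $k+1$ points $b_j$. By concavity of $f$, this would hold at two consecutive points. Between them, the line would lie strictly below the chord raised by $v$. It would therefore lie below $f$ at the tangency point, a contradiction. So $M_k=v$.

Finally, $\operatorname{gap}(a,b)$ lies between $(b-a)^2/8$ times the minimum and the maximum of $-f''$ on $[a,b]$. Since $-f''$ is continuous and positive, the mesh of the partition tends to zero. The Riemann sums $k\sqrt v=\sum_j\sqrt{\operatorname{gap}(b_{j-1},b_j)}$ then converge to $\int\sqrt{-f''/8}$. ∎

## References

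[1] D. Richards, E. Dobriban, P. Rebeschini. *Comparing Classes of Estimators: When Does Gradient Descent Beat Ridge Regression in Linear Models?* arXiv:2108.11872.

[2] A. Ali, J. Z. Kolter, R. J. Tibshirani. *A Continuous-Time View of Early Stopping for Least Squares Regression.* AISTATS 2019; arXiv:1810.10082.

[3] J. Wu, P. L. Bartlett, S. M. Kakade, J. D. Lee, B. Yu. *Risk Comparisons in Linear Regression: Implicit Regularization Dominates Explicit Regularization.* COLT 2026; arXiv:2509.17251.

[4] J. Kim, H. Fu, P. Bartlett, J. D. Lee, J. Wu. *Principal Component Regression Dominates all Monotone Spectral Filters for Linear Regression.* arXiv:2609.39440.

[5] M. S. Advani, A. M. Saxe, H. Sompolinsky. *High-dimensional dynamics of generalization error in neural networks.* Neural Networks 132 (2020).

[6] R. Sonthalia, J. Lok, E. Rebrova. *On Regularization via Early Stopping for Least Squares Regression.* arXiv:2406.04425.

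[7] E. M. Stein. *Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals.* Princeton University Press, 1993.
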